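\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{A short proof of Krotov's theorem on irreducible\\
$n$-ary quasigroups with reducible retracts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $n$-ary quasigroup is reducible if it is a repetition-free composition
of quasigroups of smaller arities. For every even $n\ge4$ and every
$r\ge1$, Krotov constructed an irreducible $n$-ary quasigroup of order $4r$
whose $(n-1)$-ary retracts are all reducible and which has an irreducible
$(n-2)$-ary retract. We derive these three properties from a single
identity for the underlying Boolean function. The variables are placed on
a cycle of odd length $n+1$, and a retract of arity at least $3$ turns out
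to be irreducible exactly when its free variables cut the cycle into paths
of odd length. The proof is self-contained and treats all retracts and all
the orders at once.
\end{abstract}

\section{Introduction}\label{s:intro}

Let $Q:\Sigma^n\to\Sigma$ be an operation, and write
$Q\langle z_0,\ldots,z_n\rangle$ for the relation $z_0=Q(z_1,\ldots,z_n)$.
If any $n$ of the $n+1$ variables in this relation can be chosen freely and
then determine the last one, $Q$ is an \emph{$n$-quasigroup of order
$|\Sigma|$}. Giving constant values to the variables whose indices are
outside a set $W$, $|W|\ge2$, we obtain the relation of a
$(|W|-1)$-quasigroup $R$, a \emph{retract} of $Q$. We call $W$ the
\emph{free set} of $R$, and we regard $Q$ as its own retract.

Suppose that $W$ is partitioned into two \emph{sides} $A$ and $B$ with
$|A|,|B|\ge2$, and let $z_A$ and $z_B$ be the corresponding tuples of
variables. We call $R$ \emph{$A$-reducible} (equivalently, $B$-reducible)
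if
\begin{equation}\label{e:red}
R\langle z_W\rangle\iff R'(z_A)=R''(z_B)
\end{equation}
for some quasigroups $R'$ and $R''$. If this happens for some partition,
then $R$ is (permutably) \emph{reducible}; otherwise it is
\emph{irreducible}.

In \cite{K08}, Krotov showed that for even $n\ge4$ an irreducible
$n$-quasigroup of order $4r$ may have only reducible $(n-1)$-ary retracts.
By \cite{KP11}, the $(n-2)$-ary retracts cannot all be reducible as well.
The proof in \cite{K08} uses a reconstruction lemma for reducible
quasigroups to pass to a quadratic Boolean function. It then examines two
configurations of four variables, each for both even residues of $n$
modulo $4$, and a third configuration for the $(n-2)$-ary retract. The
first two configurations reappear in the graph version of the proof
\cite{K11}. Bespalov \cite{B14}, and Bespalov and Krotov \cite{BK16},
classified the graphs that give such examples. In \cite{BK16} the example
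is a half graph with an added isolated vertex; it is verified by a case
analysis, and further propositions carry the result over to quasigroups.

The proof below needs no reconstruction lemma, no graph switching, and no
list of configurations. We keep from \cite{K08} the construction, the
cyclic order $0,m,2m,\ldots$ of the variables, the idea of testing
reducibility on two pairs of variables, and the observation behind
formula (\ref{e:step}). The new step is to sum (\ref{e:step}) along a
path. This tells how the function changes when \emph{any} two of its
arguments are flipped, after which irreducibility comes down to the fact
that an odd cycle is not bipartite.

Section~\ref{s:q} contains the construction, a reducibility test, and the
main theorem. Section~\ref{s:b} proves the identity and the criterion for
retracts on which the theorem rests. Section~\ref{s:g}, which is not needed
for the proof, translates the criterion into the language of graphs.

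\section{$n$-Quasigroups of order $4r$ and partial Boolean functions}
\label{s:q}

Indices are residues modulo $n+1$. Let $E$ be the set of all
$x=(x_0,\ldots,x_n)\in\mathbb Z_2^{n+1}$ with $x_0+\cdots+x_n=0$, and let
$e_i$ be the $i$th unit vector. To \emph{flip} $x_i$ is to add $e_i$ to
$x$. Fix an abelian group $H$ and an element $t\in H$ of order $2$. For a
function $\lambda:E\to\mathbb Z_2$, define $Q_\lambda$ on
$\Sigma=\mathbb Z_2\times H$, with variables $z_i=[x_i,y_i]$, by
\begin{equation}\label{e:Q}
Q_\lambda\langle z_0,\ldots,z_n\rangle\iff
x\in E\ \text{ and }\ y_0+\cdots+y_n=\lambda(x)\,t .
\end{equation}
This is an $n$-quasigroup: if one $z_i$ is unknown, the first condition
gives $x_i$, and then the second gives $y_i$. For $H=\mathbb Z_2$ it is the
quasigroup $Q_{0,\lambda}$ of order $4$ from \cite{K08}. For
$H=\mathbb Z_2\times G$, $t=(1,0)$, it is the extension of order $4|G|$
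from \cite[Remark~2]{K08}, up to the sign of the $G$-component of $z_0$.

\begin{lemma}\label{l:test}
Let $R$ be a retract of $Q_\lambda$ with free set $W$, $|W|\ge4$, and let
$a,b\in W$ be distinct. Suppose that, for a set $S$ of indices other than
$a,b$ and a constant $c$,
\begin{equation}\label{e:flip}
\lambda(x+e_a+e_b)+\lambda(x)=x_a+x_b+\sum_{s\in S}x_s+c
\qquad\text{for all }x\in E.
\end{equation}
{\rm(i)} If $S\cap W=\emptyset$, then $R$ is $\{a,b\}$-reducible.\\
{\rm(ii)} If $R$ is $A$-reducible and $a,b\in A$, then $S$ contains either
all of the other side $B$ or none of it.
\end{lemma}

\begin{proof}
Throughout, the variables outside $W$ keep their prescribed values.

(i) Put $B=W\setminus\{a,b\}$. The right side of (\ref{e:flip}) is now
$x_a+x_b+c'$ with $c'$ constant. Let $h(x_B)$ be the value of $\lambda$ at
the unique tuple of $E$ with the given $x_B$ and with $x_a=0$. Flipping
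$x_a$ and $x_b$ when $x_a=1$, we get
\begin{equation}\label{e:sep}
\lambda(x)=g(x_a,x_b)+h(x_B),\qquad
\text{where }\ g(x_a,x_b)=x_a(x_a+x_b+c').
\end{equation}
So (\ref{e:Q}) can be written as
\[
\bigl[\,x_a+x_b,\ \ y_a+y_b-g(x_a,x_b)\,t\,\bigr]
=\Bigl[\,\sum_{j\ne a,b}x_j,\ \ h(x_B)\,t-\sum_{j\ne a,b}y_j\,\Bigr].
\]
The left side is a quasigroup in $z_a,z_b$ and the right side is a
quasigroup in $z_B$, for the same reason as in (\ref{e:Q}).

(ii) Denote the left side of (\ref{e:flip}) by $\Delta(x)$. Take distinct
$u,v\in B$ and a solution $z$ of $R$, with binary part $x$. Flipping
$x_a,x_b$ and adding $\Delta(x)t$ to $y_a$ gives a solution $(z'_A,z_B)$.
Likewise, flipping $x_u,x_v$ and adjusting $y_u$ gives a solution
$(z_A,z'_B)$. By (\ref{e:red}),
\[
R'(z'_A)=R''(z_B)=R'(z_A)=R''(z'_B),
\]
so $(z'_A,z'_B)$ is a solution too. Comparing the sums of the
$y$-components of $(z'_A,z'_B)$ and $(z_A,z'_B)$, we find
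$\Delta(x)=\Delta(x+e_u+e_v)$. By (\ref{e:flip}), this says that $S$
contains both $u$ and $v$ or neither.
\end{proof}

From now on $n\ge4$ is even, $k=\lfloor n/4\rfloor$, $m=n/2-k$, and
\begin{equation}\label{e:f}
f(x)=\sum_{i=0}^{n}\sum_{j=1}^{k}x_ix_{i+j}.
\end{equation}
Since $4m$ is $n$ or $n+2$, the number $m$ is coprime to $n+1$. Hence the
indices, taken in the order $0,m,2m,\ldots,nm$, form a cycle $C$ of odd
length $n+1$. A set $W$ of at least three indices cuts $C$ into $|W|$
paths, which we call its \emph{gaps}. The two ends of a gap are
\emph{neighbours} in $W$. A path is \emph{even} or \emph{odd} according to
its number of edges.

The main theorem is an immediate case of the criterion proved in the next
section.

\begin{theorem}[Krotov \cite{K08}]\label{t:q}
For every even $n\ge4$ and every choice of $H$ and $t$, in particular for
every order $4r$, the following hold.\\
{\rm(a)} $Q_f$ is irreducible.\\
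{\rm(b)} Fixing any variable $z_i$ by any value gives an
$\{i-m,i+m\}$-reducible $(n-1)$-ary retract.\\
{\rm(c)} Fixing $z_i$ and $z_{i+m}$ by any values gives an irreducible
$(n-2)$-ary retract.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{t:b}. In (a), all the gaps have length $1$. In (b), the
gap from $i-m$ to $i+m$ has length $2$. In (c), one gap has length $3$ and
the others have length $1$.
\end{proof}

\begin{remark}\label{r:bool}
The companion statement for $f$ \cite[Theorem~2]{K08} follows as well.
Call a subfunction of $f$ with free set $W$ \emph{separable} if it equals
$g(x_A)+h(x_B)$ for a partition of $W$ with $|A|,|B|\ge2$. In the situation
of (b), such a representation is given by (\ref{e:sep}). In the situations
of (a) and (c) there is none, since it would allow us to collect $z_A$ and
$z_B$ on opposite sides of (\ref{e:Q}), as we did after (\ref{e:sep}).
\end{remark}

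\section{The function $f$ and the cycle $C$}\label{s:b}

\begin{theorem}\label{t:b}
Let $R$ be a retract of $Q_f$ with free set $W$, $|W|\ge3$.\\
{\rm(a)} If $|W|\ge4$ and $W$ has an even gap with ends $a,b$, then $R$ is
$\{a,b\}$-reducible.\\
{\rm(b)} If all the gaps of $W$ are odd, then $R$ is irreducible.
\end{theorem}

Because $C$ has odd length, exactly one of the two paths joining distinct
indices $a$ and $b$ in $C$ is even. Let $S(a,b)$ consist of the vertices of
this path that lie at odd distance from its ends, measured along the path.

\begin{lemma}\label{l:id}
For all distinct $a$ and $b$, the function $\lambda=f$ satisfies
{\rm(\ref{e:flip})} with $S=S(a,b)$ and some constant $c$.
\end{lemma}

\begin{proof}
Put $L_i(x)=x_{i-k}+\cdots+x_{i+k}$. Flipping $x_i$ changes the polynomial
(\ref{e:f}) by $x_i+L_i(x)$. Flipping first $x_a$ and then $x_b$ therefore
changes it by
\[
x_a+x_b+L_a(x)+L_b(x)+c,\qquad c=L_b(e_a).
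\]
We have $m+k=n/2$ and $m-k\in\{0,1\}$. So $L_{s-m}$ and $L_{s+m}$ together
contain $x_s$ twice or not at all, and every other variable exactly once.
On $E$ this gives
\begin{equation}\label{e:step}
L_{s-m}(x)+L_{s+m}(x)=x_s .
\end{equation}
Here $s-m$ and $s+m$ are the two vertices adjacent to $s$ in $C$. The sum
of (\ref{e:step}) over $s\in S(a,b)$ thus telescopes to
\begin{equation}\label{e:sum}
L_a(x)+L_b(x)=\sum_{s\in S(a,b)}x_s ,
\end{equation}
as required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:b}]
By Lemma~\ref{l:id}, we may use Lemma~\ref{l:test} with $S=S(a,b)$ for
every pair $a,b\in W$.

(a) The set $S(a,b)$ lies inside the gap, so Lemma~\ref{l:test}(i) applies.

(b) Suppose that $R$ is reducible, with sides $A$ and $B$. The gaps are odd
and have total length $n+1$, so $|W|$ is odd. The sides therefore cannot
alternate all the way round $C$, and some neighbours $a,b$ are on the same
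side, say $A$. The even path between $a$ and $b$ is made up of all the
other gaps. As these are odd, $S(a,b)$ contains exactly one of any two
neighbours in $W$ that differ from $a$ and $b$. By Lemma~\ref{l:test}(ii),
no two elements of $B$ are neighbours.

Now take $u\in B$. Its neighbours $a'$ and $b'$ both belong to $A$. The two
odd gaps at $u$ form the even path between $a'$ and $b'$, so
$S(a',b')\cap W=\{u\}$. By Lemma~\ref{l:test}(ii) again, $B=\{u\}$. This
contradicts $|B|\ge2$.
\end{proof}

\section{Remark. Switching separability of graphs}\label{s:g}

To \emph{switch} a vertex set $U$ in a graph is to interchange edges and
non-edges between $U$ and its complement. Following \cite{K08}, call a
graph \emph{switching separable} if, after some switching, its vertices can
be split into two parts of size at least $2$ with no edges between them.
Let $\Gamma$ be the graph on $\{0,\ldots,n\}$ whose edges correspond to the
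monomials of (\ref{e:f}).

\begin{corollary}
The subgraph of $\Gamma$ induced by a set $W$, $|W|\ge4$, is switching
separable if and only if $W$ has an even gap.
\end{corollary}

\begin{proof}
Set the variables outside $W$ to zero. Switching $U\subseteq W$ adds
$\bigl(\sum_{U}x_i\bigr)\bigl(\sum_{W\setminus U}x_i\bigr)$ to the
polynomial, and on $E$ this product equals the linear function
$\sum_U x_i$. A switching separable subgraph thus gives a separable
subfunction, and hence a reducible retract (Remark~\ref{r:bool}). By
Theorem~\ref{t:b}(b), some gap is even.

Conversely, let $a,b$ be the ends of an even gap, and put
$B=W\setminus\{a,b\}$. Substituting $x=e_u+e_v$ with $u,v\in B$ in
(\ref{e:sum}), we see that all vertices of $B$ have the same parity of the
number of edges to $\{a,b\}$. Switching $\{b\}$ if necessary, we make this
number even. Switching the set of vertices of $B$ adjacent to both $a$ and
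$b$ then removes all edges between $\{a,b\}$ and $B$.
\end{proof}

The half graphs that occur in \cite{BK16} are, together with their
complements, the critically indecomposable graphs of Schmerl and Trotter
\cite{ST93}. Their indecomposable induced subgraphs are known to be
described by an alternation condition (see, e.g.,
\cite[Section~6.4.2]{O16}), and the corollary should be viewed as a cyclic
form of that description.

\end{document}
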